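\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\OO}{{\cal O}}
\newcommand{\R}{{\cal R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\bf g}}
\newcommand{\tr}{\triangleright}
\newcommand{\bt}{\mathbin{\underline{\otimes}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Birational unbraiding of braided tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiore, Steinacker and Wess decoupled the braided tensor product
$\A_1\bt\A_2$ of two module algebras under the hypothesis that a Borel
subalgebra of the quantum group is realized within $\A_1$. For $U_q\g$,
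with $q$ not a root of unity, we show that the nilpotent part of such a
realization exists automatically once fractions are allowed. This holds
for every $h$-adic covariant quantization of an irreducible affine
variety and, at fixed $q$, for every action on an algebra with the quantum
Gelfand--Kirillov property. A canonical change of generators then reduces
the braiding to a power of $q$, and we determine exactly when this factor
can be removed too. The result applies to all multiplicity-free domains.
We also exhibit a finitely generated Ore domain for which it fails.
\end{abstract}

\section{Introduction and main theorems}

In the ordinary tensor product of two algebras the factors commute. If
they are module algebras of a quantum group, this rule is in general not
covariant, and one replaces it by an exchange relation built from the
universal $R$-matrix \cite{Maj}. The outcome is the braided tensor product.
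We ask how much of the exchange relation survives a change of generators.

Let $\Bbbk$ be a field containing $\C$, let $q\in\Bbbk^\times$ not be a root
of unity, and let $\g$ be a semisimple Lie algebra with simple roots
$\alpha_i$ and weight lattice $P$. We fix a root of $q$ in $\Bbbk$ so that
$q^{(\lambda,\mu)}$ is defined on $P\times P$. The quantum group $H=U_q\g$
has generators $E_i,F_i,K_\lambda$ ($\lambda\in P$). We put
$K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$, and our conventions are
\[
K_\lambda E_iK_{-\lambda}=q^{(\lambda,\alpha_i)}E_i,\qquad
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The $E_i$ generate $U^+$, the $F_i$ generate $U^-$, and $H^\pm$ is generated by
$U^\pm$ and the $K_\lambda$. We use left actions $\tr$. An element $b$ has
\emph{weight} $\mu$ if $K_\lambda\tr b=q^{(\lambda,\mu)}b$ for all $\lambda$. A
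module is \emph{integrable} if it is a sum of finite-dimensional modules
spanned by weight vectors.

An integrable module algebra $\A_2$ is a left $H^+$-comodule algebra through
$b\mapsto b_{(-1)}\otimes b_{(0)}:=\R^{-1(1)}\otimes\R^{-1(2)}\tr b$. For $b$ of
weight $\mu$ this is a finite sum,
\begin{equation}\label{coact}
b_{(-1)}\otimes b_{(0)}=K_\mu\otimes b
+\sum_i(q_i-q_i^{-1})K_{\mu-\alpha_i}E_i\otimes F_i\tr b+\cdots,
\end{equation}
where the omitted terms lie in $K_{\mu-\beta}U^+_\beta\otimes U^-_{-\beta}\tr b$
with $\beta$ of height at least two \cite[Ch.~7]{Jan}. For any $H^+$-module
algebra $\A_1$, the braided tensor product $\A_1\bt\A_2$ is the vector space
$\A_1\otimes\A_2$ with the exchange relation
\begin{equation}\label{braid}
b\,a=(b_{(-1)}\tr a)\,b_{(0)},\qquad a\in\A_1,\ b\in\A_2 .
\end{equation}
We write $\A_1\otimes_q\A_2$ for the algebra obtained by keeping only the
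first term of (\ref{coact}), so that $ba=(K_\mu\tr a)b$. There, elements of
weights $\lambda$ and $\mu$ in the two factors commute up to the number
$q^{(\lambda,\mu)}$.

Fiore, Steinacker and Wess \cite{FSW} proved that $\A_1\bt\A_2$ is the ordinary
tensor product of $\A_1$ and a copy of $\A_2$ if there is a \emph{realization}
of $H^+$ in $\A_1$. This means an algebra homomorphism $\varphi:H^+\to\A_1$ with
\begin{equation}\label{real}
\varphi(g)\,a=(g_{(1)}\tr a)\,\varphi(g_{(2)}).
\end{equation}
Their theorem holds for any quasitriangular Hopf algebra, but $\varphi$ has to
be supplied. In their applications it had been computed separately for
each algebra, usually after adjoining inverses, square roots or Cartan
generators; see e.g.\ \cite{CFM}. The later extension of the theorem to twisted
tensor products \cite{JLPV} also takes the untwisting data as given.

Here we show that for $U_q\g$ the data exist for general reasons. By a
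\emph{quantum Weyl field} we mean a division algebra which is generated, as a
division ring over its centre, by finitely many elements commuting up to
central factors. We consider two kinds of algebras $\A_1$, each with a simple
ring of fractions $Q$.
\begin{itemize}
\item[(a)] \emph{Fixed $q$.} $\A_1$ is a prime Goldie $H^+$-module algebra whose
ring of fractions is $Q=M_r(D)$, with $D$ a quantum Weyl field. This is a weak
form of the quantum Gelfand--Kirillov property.
\item[(b)] \emph{Formal $q$.} $\Bbbk=\C((h))$ and $q=e^h$. The algebra $\A_1$ is a
topologically free $\C[[h]]$-algebra, $\A_1/h\A_1$ is a finitely generated
commutative domain, and $\A_1$ is a module algebra of the $h$-adic form of
$H^+$. Here $Q$ is the $h$-adically completed field of fractions.
\end{itemize}
The action extends to $Q$ (Appendix \ref{appfrac}). In neither case is anything
further assumed about the action.

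\begin{theorem}\label{main}
Let $\A_1$ be of type {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[\rm(i)] For each $i$ there is a unique $e_i\in Q$ of weight $\alpha_i$ such that
\begin{equation}\label{inner}
E_i\tr a=e_i\,a-(K_i\tr a)\,e_i\qquad\text{for all }a\in Q .
\end{equation}
The assignment $E_i\mapsto e_i$ extends to an algebra homomorphism $\varphi:U^+\to Q$.
\item[\rm(ii)] For every integrable module algebra $\A_2$ the formula
\begin{equation}\label{chi}
\chi(b):=\varphi\big(K_\mu\,Sb_{(-1)}\big)\,b_{(0)},\qquad b\text{ of weight }\mu,
\end{equation}
defines an injective algebra homomorphism $\chi:\A_2\to Q\bt\A_2$. It satisfies
\begin{equation}\label{qcomm}
\chi(b)\,a=(K_\mu\tr a)\,\chi(b)\qquad\text{for all }a\in Q,
\end{equation}
and $a\otimes b\mapsto a\chi(b)$ is an isomorphism $Q\otimes_q\A_2\to Q\bt\A_2$.
\end{itemize}
\end{theorem}

Formula (\ref{chi}) makes sense because the antipode $S$ maps $U^+_\beta$ into
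$K_{-\beta}U^+_\beta$. Its first terms are
\begin{equation}\label{chi1}
\chi(b)=b-\sum_i(q_i-q_i^{-1})\,q^{(\mu-\alpha_i,\alpha_i)}\,e_i\,(F_i\tr b)+\cdots .
\end{equation}

The second theorem gives necessary and sufficient conditions, both for this
reduction and for complete decoupling. We call $E_i$ \emph{inner} if
(\ref{inner}) holds for some $e_i\in Q$.

\begin{theorem}\label{crit}
Let $Q$ be any $H^+$-module algebra which is a simple ring. Let $\B$ be an
integrable module algebra on which no $F_i$ acts as zero. The following are
equivalent:
\begin{itemize}
\item[\rm(1)] every $E_i$ is inner on $Q$;
\item[\rm(2)] statements {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold for $Q$;
\item[\rm(3)] $Q\bt\B$ is spanned over $Q$ by elements $y$ such that
$ya=\tau_y(a)y$ for all $a\in Q$, with $\tau_y$ an automorphism of $Q$.
\end{itemize}
Moreover, $Q\bt\B$ is generated by $Q$ and the commutant of $Q$ if and only if
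{\rm(1)} holds and $K_\mu$ acts on $Q$ as an inner automorphism for every weight
$\mu$ of $\B$.
\end{theorem}

Both theorems also hold for the other braided product $\bt^-$, which is built
from $\R_{21}$ in place of $\R^{-1}$. One replaces $H^+$ by $H^-$, $E_i$ by
$F_iK_i$ (of weight $-\alpha_i$), and $K_\mu$ in (\ref{chi}), (\ref{qcomm}) by
$K_{-\mu}$; the proofs are the same.

Given an automorphism $\sigma$, a \emph{$\sigma$-derivation} is a linear map with
$\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$. It is inner if it equals
$\ad_\sigma e:a\mapsto ea-\sigma(a)e$ for some $e$. Thus $E_i$ acts as a
$K_i$-derivation, and $K_iE_i=q_i^2E_iK_i$.

\begin{lemma}\label{norm}
Let $\sigma$ be an automorphism of a simple algebra $Q$.
\begin{itemize}
\item[\rm(1)] If $\ad_\sigma u=0$, then $u$ is zero or invertible, and $\sigma(u)=u$.
\item[\rm(2)] Let $\delta$ be an inner $\sigma$-derivation with
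$\sigma\delta=p\,\delta\sigma$, where $1\ne p\in\Bbbk$. Then there is a unique $e$ with
$\delta=\ad_\sigma e$ and $\sigma(e)=pe$. If an automorphism $\tau$ commutes with
$\sigma$ and $\tau\delta=c\,\delta\tau$ with $c\in\Bbbk^\times$, then $\tau(e)=ce$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The set $uQ=Qu$ is an ideal, and $uu=\sigma(u)u$.

(2) Let $\delta=\ad_\sigma e'$. Then $u=\sigma(e')-pe'$ satisfies $\ad_\sigma u=0$, so
$e=e'+u/(p-1)$ has the required properties. The difference of two solutions is
both fixed by $\sigma$ and multiplied by $p$, hence zero. Finally,
$c^{-1}\tau(e)$ is again a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(1)$\Rightarrow$(2). Lemma \ref{norm} gives unique elements $e_i$ of weight
$\alpha_i$ satisfying (\ref{inner}). Adjoin to $Q$ new generators $k_\lambda$:
\[
\hat Q=\bigoplus_{\lambda\in P}Qk_\lambda,\qquad
k_\lambda k_\mu=k_{\lambda+\mu},\qquad k_\lambda a=(K_\lambda\tr a)k_\lambda .
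\]
Let $\tilde H$ be the Hopf algebra defined like $H^+$ but without the Serre
relations. Then $E_i\mapsto e_i$, $K_\lambda\mapsto k_\lambda$ defines a homomorphism
$\varphi:\tilde H\to\hat Q$. For $a\in Q$, relation (\ref{real}) holds when $g$ is a
generator, hence for all $g\in\tilde H$. A Serre element $s$, of weight
$\gamma\neq0$, satisfies $\Delta s=s\otimes1+K_\gamma\otimes s$ and acts as zero.
So (\ref{real}) gives $\ad_{K_\gamma}\varphi(s)=0$, and by Lemma \ref{norm}
\[
\varphi(s)=K_\gamma\tr\varphi(s)=q^{(\gamma,\gamma)}\varphi(s).
\]
Since $(\gamma,\gamma)>0$, we get $\varphi(s)=0$. Hence $\varphi$ is defined on $H^+$,
which proves (i).

For (ii) we use the mechanism of \cite{FSW}; compare also
\cite[Example 7.3.3]{Mon}. Define a map into the ordinary tensor product,
\[
\psi:Q\bt\A_2\to\hat Q\otimes\A_2,\qquad\psi(ab)=a\,\varphi(b_{(-1)})\otimes b_{(0)} .
\]
It is multiplicative on each factor, and by (\ref{real})
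\[
\psi(b)\psi(a)=(b_{(-2)}\tr a)\,\varphi(b_{(-1)})\otimes b_{(0)}=\psi(ba).
\]
So $\psi$ is an algebra homomorphism. By (\ref{coact}) its image lies in
$\bigoplus_\mu Qk_\mu\otimes(\A_2)_\mu$, which is a copy of $Q\otimes_q\A_2$. For a
finite-dimensional submodule $V\subset\A_2$, the restriction
$QV\to\bigoplus_\mu Qk_\mu\otimes V_\mu$ is left $Q$-linear and unitriangular in a
weight basis. Therefore $\psi$ is an isomorphism onto $Q\otimes_q\A_2$. Finally
\[
\psi(\chi(b))=k_\mu\,\varphi\big((Sb_{(-2)})\,b_{(-1)}\big)\otimes b_{(0)}=k_\mu\otimes b,
\]
and (ii) follows.

(2)$\Rightarrow$(3) follows from (\ref{qcomm}).

(3)$\Rightarrow$(1). Each nonzero $Qy$ is a simple $Q$-bimodule, so the bimodule
$Q\bt\B$ is semisimple. Choose $b\in\B$ of some weight $\mu$ with
$b':=F_i\tr b\ne0$. Let $V=U^-\tr b$, and let $V'$ be the sum of the weight spaces
of $V$ other than $\Bbbk b$ and $\Bbbk b'$. Then $QV$ and $QV'$ are sub-bimodules.
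In $QV/QV'=Qb\oplus Qb'$ we have
\[
b'a=(K_{\mu-\alpha_i}\tr a)b',\qquad
ba=(K_\mu\tr a)b+(q_i-q_i^{-1})(K_{\mu-\alpha_i}E_i\tr a)b' .
\]
A bimodule complement of $Qb'$ contains an element $y=b-cb'$. Then
$ya-(K_\mu\tr a)y$ lies both in the complement and in $Qb'$, so it vanishes:
\[
(q_i-q_i^{-1})\,K_{\mu-\alpha_i}E_i\tr a=c\,(K_{\mu-\alpha_i}\tr a)-(K_\mu\tr a)\,c .
\]
Applying $K_{\alpha_i-\mu}$ shows that $E_i$ is inner.

If $Q$ and its commutant generate $Q\bt\B$, then (3) holds. So for the last
statement we may assume (2). Let $(b_s)$ be a basis of $\B$ with weights $\mu_s$.
The $\chi(b_s)$ form a left $Q$-basis. For $y=\sum u_s\chi(b_s)$, relation
(\ref{qcomm}) gives
\begin{equation}\label{coef}
ya=(K_\lambda\tr a)y\ \text{ for all }a\in Q
\quad\Longleftrightarrow\quad
\ad_{K_{\lambda-\mu_s}}u_s=0\ \text{ for all }s .
\end{equation}
Take $\lambda=0$. By Lemma \ref{norm}, the $Q$-span of the commutant has as a basis
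those $\chi(b_s)$ for which $K_{\mu_s}$ is inner.
\end{proof}

To prove Theorem \ref{main} it remains to show that the $E_i$ are inner. This
is the main part of the work, and it is done in Section \ref{fixed} for type (a)
and in Section \ref{formal} for type (b). The closest earlier result we know is
Jordan's \cite{Jor}. He determines the $\sigma$-derivations of a quantum torus
when $\sigma$ rescales the generators; we need arbitrary automorphisms and skew
derivations of the field of fractions. Theorem \ref{main} is also related to
Cauchon's deletion of derivations \cite{Cau} and its Poisson version \cite{GL}.
Those procedures need locally nilpotent derivations and change the coefficient
algebra, whereas here $Q$ stays fixed pointwise.

By \cite{Cau}, the condition on $Q$ in (a) holds for quantum affine spaces,
quantum matrices and many similar iterated Ore extensions, together with their
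prime quotients. It holds by construction for quantum cluster algebras of
finite rank, and trivially for matrix algebras. In Section \ref{star} we
describe the commutant and the behaviour under $*$-structures. In
Section \ref{chains} we prove that multiplicity-free domains are of type (a) and
treat chains. Section \ref{counter} shows that some finiteness assumption is needed.

\section{The realization at fixed $q$}\label{fixed}

Theorem \ref{main} for type (a) follows from the next proposition, with
$\sigma=K_i$, $\delta=E_i$ and $p=q_i^2$.

\begin{prop}\label{weyl}
Let $Q=M_r(D)$ with $D$ a quantum Weyl field. Let $\sigma$ be an automorphism of
$Q$ and $\delta$ a $\sigma$-derivation with $\sigma\delta=p\,\delta\sigma$, where
$p\in\Bbbk$ and $p\ne\pm1$. Then $\delta$ is inner.
\end{prop}

The idea is to contract $\delta$ with a volume form. The resulting homology
class is fixed by $\sigma$ and is also multiplied by $\pm p$, so it vanishes. A
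related tension between volume forms and $S^2\neq\mathrm{id}$ appears, for graded
algebras, in \cite{CWZ}.

\begin{proof}
\emph{Step 1: the centre.} Let $Z$ be the centre of $Q$. For $z\in Z$, comparing
$\delta(za)$ with $\delta(az)$ gives
\[
(z-\sigma(z))\,\delta=\ad_\sigma\delta(z).
\]
If $\sigma(z)\ne z$ for some $z$, we are done. Otherwise Lemma \ref{norm} gives
$\delta(z)=\sigma\delta(z)=p\,\delta(z)$, so $\delta(z)=0$. We may therefore assume
that $\sigma$ and $\delta$ are $Z$-linear. Tensor products and Hochschild homology
will be taken over $Z$.

\emph{Step 2: the volume form.} Let $G_D$ be the group generated by $Z^\times$ and
the given generators of $D$. Let $G$ be generated by $G_D$ and the clock and
shift matrices of $M_r(\C)$. Then $\Gamma=G/Z^\times$ is a finitely generated abelian
group. An element commuting with $G$ is central. Hence representatives $u_g$ of
distinct $g\in\Gamma$ transform by distinct characters under conjugation by $G$,
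and they are linearly independent over $Z$. Their span $T$ is a twisted group
algebra of $\Gamma$. It equals $M_r(T_D)$, where the span $T_D$ of $G_D$ is a
Noetherian domain with field of fractions $D$. Write
$\Gamma=\Gamma_{\rm tor}\times\Z^n$, with the basis of $\Z^n$ represented by
$x_1,\dots,x_n\in G_D$, and set
\begin{equation}\label{vol}
\omega=\sum_{\pi\in S_n}\sgn(\pi)\,(x_{\pi1}\cdots x_{\pi n})^{-1}
\otimes x_{\pi1}\otimes\cdots\otimes x_{\pi n}.
\end{equation}

Let $M$ be a $Q$-bimodule on which $Z$ acts centrally; $\Gamma$ acts on $M$ by
conjugation. There are standard isomorphisms
\begin{equation}\label{mac}
HH_j(Q,M)\cong HH_j(T,M)\cong H_j(\Gamma,M)\cong H^{n-j}(\Gamma,M).
\end{equation}
The first holds because $Q$ is flat over $T$ on both sides and $Q\otimes_TQ=Q$. The
second is the isomorphism of complexes
\[
m\otimes u_{g_1}\otimes\cdots\otimes u_{g_j}\longmapsto
u_{g_1}\cdots u_{g_j}\cdot m\otimes[g_1|\cdots|g_j]
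\]
(cf.\ \cite[\S7.4]{Lod}), which sends $\omega$ to the fundamental cycle of $\Z^n$. The
third is Poincar\'e duality for $\Z^n$, given by the cap product with this cycle
\cite[VIII.10]{Bro}. It passes to $\Gamma$ because invariants and coinvariants of
the finite group $\Gamma_{\rm tor}$ agree, and are exact, in characteristic zero.

Taking $M=Q$ we get
\begin{equation}\label{top}
HH_n(Q,Q)=Z\,[\omega]\cong Z .
\end{equation}
From now on let $M$ be $Q$ with the actions $a\cdot m\cdot b=\sigma(a)mb$, so that
$\delta:Q\to M$ is a derivation. The contraction
\[
\iota(a_0\otimes\cdots\otimes a_j)=\sigma(a_0)\delta(a_1)\otimes a_2\otimes\cdots\otimes a_j
\]
induces a map $HH_j(Q,Q)\to HH_{j-1}(Q,M)$. Under (\ref{mac}), $\iota\omega$ is the cap
product of the fundamental cycle with the group cocycle
$g\mapsto u_g^{-1}\cdot\delta(u_g)$. This cocycle is a coboundary exactly when
$\delta=\ad_\sigma e$ on $T$, and hence on $Q$, for some $e\in Q$. So it suffices to
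prove that $[\iota\omega]=0$. (If $n=0$, then $H^1(\Gamma,M)=0$ and we are done.)

\emph{Step 3: $\sigma[\omega]=\pm[\omega]$.} By (\ref{top}),
$\sigma[\omega]=d(\sigma)[\omega]$ for a homomorphism
$d:\mathrm{Aut}_ZQ\to Z^\times$. It is enough to show that all values of $d$ are
integers. Inner automorphisms act trivially on $HH_n(Q,Q)$. So by the
Skolem--Noether theorem we may assume that $\sigma$ fixes $M_r(Z)$ pointwise. It
then preserves $D$. Since $\omega$ is a chain of $D$, we may assume $r=1$.

Write $T_D=\bigoplus_{m\in\Z^n}T_0\,x^m$, where $T_0$ is spanned by the $u_g$ with $g$
of finite order. Being a finite-dimensional domain, $T_0$ is a division algebra.
Order $\Z^n$ lexicographically. Then $D$ embeds in the Malcev--Neumann division
ring of series $\sum c_mx^m$, $c_m\in T_0$, with well-ordered support. This ring
has derivations $\partial_j(c\,x^m)=m_j\,c\,x^m$, and the coefficient of $1\in\Gamma$
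is a trace $\mathrm{Tr}$ on it. Consequently
\[
\phi(a_0\otimes\cdots\otimes a_n)=\mathrm{Tr}\big(a_0\,\partial_1(a_1)\cdots\partial_n(a_n)\big)
\]
vanishes on Hochschild boundaries. Only $\pi=\mathrm{id}$ contributes to
$\phi(\omega)$, and $\phi(\omega)=1$.

Let $y_i=\sigma(x_i)$ have lowest exponent $(m_{i1},\dots,m_{in})$. Then
$\partial_jy_i=m_{ij}y_i$ up to terms of higher exponent. Hence
\[
(y_{\pi1}\cdots y_{\pi n})^{-1}\,\partial_1(y_{\pi1})\cdots\partial_n(y_{\pi n})
=m_{\pi1,1}\cdots m_{\pi n,n}+(\text{terms of positive exponent}),
\]
and $d(\sigma)=\phi(\sigma\omega)=\det(m_{ij})\in\Z$.

\emph{Step 4: $\sigma$ acts trivially on $HH_*(Q,M)$.} This is the paracyclic
identity of Getzler and Jones \cite{GJ}, which we recall. On $Q^{\otimes(j+1)}$ let
$\mathsf b$ be the Hochschild boundary with coefficients in $M$, and $\mathsf b'$
the same sum without its last face. Let $\mathsf s=1\otimes(\cdot)$ and
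\[
\mathsf t(a_0\otimes\cdots\otimes a_j)=(-1)^j\sigma(a_j)\otimes a_0\otimes\cdots\otimes a_{j-1},
\qquad\mathsf N=1+\mathsf t+\cdots+\mathsf t^j .
\]
Then $\mathsf b(1-\mathsf t)=(1-\mathsf t)\mathsf b'$, $\mathsf b'\mathsf N=\mathsf N\mathsf b$,
$\mathsf b'\mathsf s+\mathsf s\mathsf b'=1$ and $\mathsf t^{j+1}=\sigma$. Hence
$\mathsf B=(1-\mathsf t)\mathsf s\mathsf N$ satisfies
$\mathsf b\mathsf B+\mathsf B\mathsf b=(1-\mathsf t)\mathsf N=1-\sigma$.

Finally $\sigma\iota=p\,\iota\sigma$, so Steps 3 and 4 give
$[\iota\omega]=\sigma[\iota\omega]=\pm p\,[\iota\omega]$. Therefore $[\iota\omega]=0$.
\end{proof}

\section{The realization for formal deformations}\label{formal}

Let $\A_1$ be of type (b). The domain $\OO=\A_1/h\A_1$ carries the Poisson bracket
induced by $h^{-1}[a,b]$. This bracket is arbitrary; in particular it may be
degenerate. We first solve the classical limit of (\ref{inner}), which is a
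moment map equation for a Poisson action, in the spirit of Lu \cite{Lu}.

Fix a Poisson derivation $\xi$ of $\OO$. Call a derivation $X$ a \emph{cocycle} if
\begin{equation}\label{cocycle}
X\{a,b\}-\{Xa,b\}-\{a,Xb\}=\xi(a)X(b)-X(a)\xi(b).
\end{equation}
Both sides are biderivations, so the condition passes to localizations. One
checks directly that $X_e:=\{e,\cdot\}-e\,\xi$ is a cocycle and that $[\xi,X_e]=X_{\xi e}$.

\begin{lemma}\label{poisson}
There is a nonzero $f\in\OO$, depending only on the bracket and on $\xi$, with the
following property. Let $X$ be a cocycle of $\OO_f=\OO[f^{-1}]$ such that
$[\xi,X]-cX=X_u$, where $c\in\C^\times$ and $u\in\OO_f$. Then $X=X_e$ for some
$e\in\OO_f$ with $(\xi-c)e=u$.
\end{lemma}

\begin{proof}
Let ${\cal F}$ be the field of fractions of $\OO$. Its derivations form a
finite-dimensional ${\cal F}$-vector space, dual to the space of $1$-forms. Let
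${\cal T}$ be the subspace spanned by the Hamiltonian derivations $\{b,\cdot\}$. For
a $1$-form $\eta=\sum a_j\,db_j$ put $Y=\sum a_j\{b_j,\cdot\}$, and note that
$\eta(\{b,\cdot\})=-Y(b)$. We choose $\eta$ as follows.
\begin{itemize}
\item If $\xi\in{\cal T}$, we take $\eta$ with $Y=\xi$. Then $\eta(\xi)=0$ by antisymmetry.
\item If $\xi\notin{\cal T}$, we take $\eta$ with $\eta({\cal T})=0$ and $\eta(\xi)=1$. Then $Y=0$.
\end{itemize}
In both cases $Y$ is a Poisson derivation. Let $f$ be a common denominator of the
$a_j$ and $b_j$. Define an ${\cal F}$-linear map from derivations to ${\cal T}$ by
\[
\Phi(X)=\sum_j\big(X(a_j)\{b_j,\cdot\}-X(b_j)\{a_j,\cdot\}\big).
\]
Write $L_X(a,b)$ for the left side of (\ref{cocycle}). For any derivation $X$, the
Leibniz rule gives
\begin{equation}\label{leib}
[X,Y]=\Phi(X)+\{\eta(X),\cdot\}+\sum_ja_jL_X(b_j,\cdot).
\end{equation}
For $X=\{b,\cdot\}$ we have $L_X=0$ and $[X,Y]=-\{Yb,\cdot\}=\{\eta(X),\cdot\}$. Hence
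$\Phi({\cal T})=0$. For a cocycle $X$, (\ref{leib}) reads
\begin{equation}\label{key}
[X,Y]=\Phi(X)+X_{\eta(X)}+\eta(\xi)X .
\end{equation}

Suppose $\xi\in{\cal T}$. Then (\ref{key}) becomes $-cX-X_u=\Phi(X)+X_{\eta(X)}$. Every
$X_v$ now lies in ${\cal T}$, so $X\in{\cal T}$ and $\Phi(X)=0$. Thus $X=X_e$ with
$e=-(u+\eta(X))/c$.

Suppose $\xi\notin{\cal T}$, and put $e=-\eta(X)$. By (\ref{key}) the cocycle $X'=X-X_e$
equals $-\Phi(X)$, so it lies in ${\cal T}$. Therefore $\Phi(X')=0$ and $\eta(X')=0$,
and (\ref{key}) applied to $X'$ gives $X'=0$.

In both cases $X=X_e$ with $e\in\OO_f$. The element $w=u-(\xi-c)e$ satisfies
$X_w=0$. From $0=X_w(w)=-w\,\xi(w)$ we get $\xi(w)=0$. So $e-w/c$ has both
required properties.
\end{proof}

Let $\A_f$ be the completed localization of $\A_1$ at $f$ (Appendix \ref{appfrac}).
All maps below are $\C[[h]]$-linear.

\begin{prop}\label{hadic}
Let $\xi$ be a derivation of $\A_1$ and $\sigma=e^{h\xi}$. Let $f$ be given by
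Lemma \ref{poisson} for $\xi$ modulo $h$. If $\delta$ is a $\sigma$-derivation of $\A_f$ with
$[\xi,\delta]=c\,\delta$ and $c\in\C^\times$, then $\delta=\ad_\sigma e$ for some
$e\in h^{-1}\A_f$ with $\xi(e)=ce$.
\end{prop}

\begin{proof}
For $v\in\A_f$ the map $I_v=h^{-1}\ad_\sigma v$ is a $\sigma$-derivation of $\A_f$. It
reduces to $X_v$ modulo $h$, and $[\xi,I_v]=I_{\xi v}$. Suppose that $\delta_n$ is a
$\sigma$-derivation of $\A_f$ and $u_n\in\A_f$, with
\begin{equation}\label{step}
[\xi,\delta_n]-c\,\delta_n=I_{u_n}.
\end{equation}
This holds for $\delta_0=\delta$, $u_0=0$. The identity
\[
\delta_n[a,b]-[\delta_na,b]-[a,\delta_nb]=(\sigma a-a)\,\delta_nb-(\sigma b-b)\,\delta_na,
\]
divided by $h$, shows that $\delta_n$ reduces modulo $h$ to a cocycle. By
Lemma \ref{poisson} there is $v_n\in\A_f$ with $\delta_n\equiv I_{v_n}$ and
$u_n\equiv(\xi-c)v_n$ modulo $h$. Then
\[
\delta_{n+1}=h^{-1}(\delta_n-I_{v_n}),\qquad u_{n+1}=h^{-1}\big(u_n-(\xi-c)v_n\big)
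\]
again satisfy (\ref{step}). The sum $v=\sum_nh^nv_n$ converges, and $\delta=I_v$,
$(\xi-c)v=0$. Take $e=h^{-1}v$.
\end{proof}

We apply this with $\sigma=K_i$, $\delta=E_i$ and $c=(\alpha_i,\alpha_i)$. This completes
the proof of Theorem \ref{main}. Multiplying the functions $f$ obtained for the
different $i$, we see that in type (b) it is enough to invert $h$ and one
function. The unbraiding thus takes place over a Zariski open set which does
not depend on $\A_2$.

\section{The commutant and the $*$-structures}\label{star}

In this section $Q$ is any simple module algebra on which the $E_i$ are inner,
and $Z$ is its centre. Let $\Lambda\subset P$ be the lattice of those $\mu$ for which
$K_\mu$ is inner on $Q$. For $\mu\in\Lambda$ choose $v_\mu$ with
$K_\mu\tr a=v_\mu av_\mu^{-1}$.

\begin{prop}\label{comm}
Let $\A_2$ be an integrable module algebra.
\begin{itemize}
\item[\rm(1)] The commutant of $Q$ in $Q\bt\A_2$ is
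$\bigoplus_{\mu\in\Lambda}Zv_\mu^{-1}\chi((\A_2)_\mu)$. It is the algebra
$Z\otimes\bigoplus_{\mu\in\Lambda}(\A_2)_\mu$ with its product twisted by the $2$-cocycle
$(v_\mu v_\nu)^{-1}v_{\mu+\nu}\in Z^\times$.
\item[\rm(2)] For $b$ of weight $\mu$, $\chi(b)$ is the only element of weight $\mu$ in
$b+\sum_{\nu<\mu}Q(\A_2)_\nu$ that satisfies (\ref{qcomm}).
\end{itemize}
\end{prop}

\begin{proof}
(1) The first statement is (\ref{coef}) with $\lambda=0$. Since $v_\mu^{-1}\chi(b)$
commutes with $v_\nu$, we have
$v_\mu^{-1}\chi(b)\,v_\nu^{-1}\chi(b')=(v_\mu v_\nu)^{-1}\chi(bb')$, which gives the second.

(2) The difference of two such elements is $\sum u_s\chi(b_s)$, where
$\beta_s=\mu-\mu_s\ne0$ and $u_s$ has weight $\beta_s$. By (\ref{coef}) and
Lemma \ref{norm}, $u_s=K_{\beta_s}\tr u_s=q^{(\beta_s,\beta_s)}u_s$. So $u_s=0$.
\end{proof}

If $H^+$ has a realization in $Q$, we can take for $v_\mu$ the image of $K_\mu$. The
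cocycle is then trivial, and $v_\mu^{-1}\chi(b)$ is the unbraiding map of
\cite{FSW}. In general, the algebra $\hat Q$ from the proof of Theorem \ref{crit}
carries the action $g\tr a=\varphi(g_{(1)})\,a\,\varphi(Sg_{(2)})$. This extends the
action on $Q$, and $\varphi$ is a realization of it. So for algebras of type (a) or
(b), \emph{the hypothesis of \cite{FSW} always holds after passing to fractions and
adjoining $\mathrm{rank}\,\g$ commuting invertible generators.}

Such generators cannot always be avoided. In the quantum Euclidean space
${\mathbb R}_q^N$ with $N\ge4$ even, the ratio of the two middle coordinates is
central \cite{CFM}. These coordinates have opposite weights $\pm\mu\neq0$, so $K_\mu$
moves a central element and is not inner. By Theorem \ref{crit}, no change of
generators in $Q\bt{\mathbb R}^N_q$ makes the second factor commute with $Q$. For
even $N$ an enlargement of the algebra, such as the extra Cartan generator used
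in \cite{CFM,FSW}, is therefore necessary.

Uniqueness also settles the reality properties, with no parameters to adjust.
Let $\Bbbk=\C$ and $|q|=1$. Suppose, as in \cite[Sect.~2]{FSW}, that $Q\bt\A_2$ has a
$*$-structure which preserves both factors and satisfies
$(K_\lambda\tr y)^*=K_{-\lambda}\tr y^*$. Then $*$ preserves weights. It also preserves
relation (\ref{qcomm}) and, by (\ref{braid}), the spaces $\sum_{\nu<\mu}Q(\A_2)_\nu$.
Hence $\chi(b)^*=\chi(b^*)$. For real positive $q$ the map $*$ reverses weights and
sends $Q\bt\A_2$ to $Q\bt^-\A_2$. The same argument gives $\chi(b)^*=\chi^-(b^*)$,
where $\chi^-$ is the unbraiding map of $\bt^-$.

\section{Unbraiding chains of multiplicity-free spaces}\label{chains}

Condition (a) can often be read off from the highest weight vectors, without
knowing a presentation of the algebra.

\begin{prop}\label{hw}
Let $\A$ be an integrable module algebra without zero divisors, in which any two
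highest weight vectors commute up to a scalar. Then $\A$ is an Ore domain and its
field of fractions is a quantum Weyl field. In particular, this holds for every
integrable domain in which each irreducible module occurs at most once.
\end{prop}

We rebuild $\A$ from its highest weight vectors, one root at a time. Factorizations
over the algebra of highest weight vectors were studied by Berenstein and Schmidt
\cite{BS}. For the passage from a locally nilpotent skew derivation to an Ore
extension compare \cite{BG}. The new ingredient is Proposition \ref{weyl}.

\begin{proof}
Call a subalgebra spanned by weight vectors \emph{good} if it is an Ore domain whose
field of fractions is generated by central elements of weight zero together with
finitely many weight vectors commuting up to scalars. Let
$E_{\beta_1},\dots,E_{\beta_N}$ be the root vectors of Appendix \ref{appq}, and put
\[
\B_k=\{a\in\A:\ E_{\beta_j}\tr a=0\text{ for all }j\le k\}.
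\]
By induction, using (R1) and (R2) there, $\B_{k-1}$ is a subalgebra on which
$E_{\beta_k}$ acts as a locally nilpotent $K_{\beta_k}$-derivation with kernel $\B_k$.

The algebra $\B_N$ is spanned by the highest weight vectors. Finitely many of them
generate a Noetherian domain, so $\B_N$ is an Ore domain. Conjugation by one of them
has every weight vector of $\B_N$ as an eigenvector, so it is a scalar on each weight
space. Hence the ratio of two elements of equal weight is central in the field of
fractions of $\B_N$. Choose finitely many weight vectors whose weights generate the
same group as all the weights of $\B_N$. Together with those ratios they generate the
field of fractions. So $\B_N$ is good.

Assume that $\B_k$ is good, with field of fractions $D$. Put $\B=\B_{k-1}$,
$\beta=\beta_k$, $\sigma=K_\beta$ and $p=q^{(\beta,\beta)}$. Let $\partial$ be the action of
$E_\beta$ on $\B$; we may assume $\partial\ne0$. Each $W_n=\ker\partial^n$ is a
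$\B_k$-bimodule, and $\partial^{n-1}$ embeds $W_n/W_{n-1}$ into $\B_k$, linearly on the
right and semilinearly on the left. So $W_n$ is torsion-free of finite rank on both
sides. For $0\ne s\in\B_k$, the right module $sW_n$ has the same rank as $W_n$, hence
$W_n/sW_n$ is torsion. The same holds with the sides exchanged. Thus $\B_k\setminus0$
is an Ore set in $\B$. On the localization $\tilde\B$, the map $\partial$ is a locally
nilpotent $\sigma$-derivation with kernel $D$.

Take a weight vector $y\in W_2\setminus W_1$ and put $x=y\,(\partial y)^{-1}$. Then $x$ has
weight $-\beta$, and
\[
\partial x=1,\qquad\partial(x^n)=(1+p^{-1}+\cdots+p^{1-n})\,x^{n-1}.
\]
These coefficients are nonzero, so induction on the order of nilpotency gives
$\tilde\B=\bigoplus_nx^nD$. For $a\in D$ the element $\delta(a)=xa-\sigma^{-1}(a)x$ is
killed by $\partial$. Hence $\delta$ is a $\sigma^{-1}$-derivation of $D$, and
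$\sigma^{-1}\delta=p\,\delta\sigma^{-1}$. By Proposition \ref{weyl} and Lemma \ref{norm},
$\delta=\ad_{\sigma^{-1}}e$ with $e\in D$ of weight $-\beta$. The weight vector $x'=x-e$
then satisfies $x'a=\sigma^{-1}(a)x'$ for $a\in D$. So $\tilde\B$ is the skew polynomial
ring $D[x';\sigma^{-1}]$, and $\B$ is good. After $N$ steps we reach $\B_0=\A$.

If $\A$ is multiplicity-free and $a,b$ are highest weight vectors, then $ab$ and $ba$
are nonzero highest weight vectors of the same weight. They are therefore
proportional.
\end{proof}

This covers the quantum planes and the quantum spheres $S_q^{N-1}$, $N\ge3$. For every
$\g$, it covers every multiplicity-free module subalgebra of the quantized function
algebra of the group, that is, the quantum spherical homogeneous spaces. It also
covers ${\mathbb R}_q^N$, $N\ge3$, whose highest weight vectors are polynomials in one
coordinate and the central element $r^2$.

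\begin{corollary}
Let $\A_1,\dots,\A_M$ be integrable module algebras, with $\A_1,\dots,\A_{M-1}$ of
type {\rm(a)}. Then
\[
\A_1\bt\cdots\bt\A_M\qquad\text{and}\qquad\A_1\otimes_q\cdots\otimes_q\A_M
\]
are joined by a finite sequence of algebras in which consecutive terms have
isomorphic Ore localizations. In particular, if one of them is an Ore domain then so
is the other, and their fields of fractions are isomorphic.
\end{corollary}

\begin{proof}
Put ${\cal C}=\A_1\otimes_q\cdots\otimes_q\A_{j-1}$ and $\B=\A_{j+1}\bt\cdots\bt\A_M$. Let $Q_j$
be the ring of fractions of $\A_j$. For any algebra ${\cal X}$ on which the $K_\lambda$ act,
${\cal C}\otimes_q{\cal X}$ is defined by $xc=c\,(K_\lambda\tr x)$ for $c$ of weight $\lambda$. The
isomorphism of Theorem \ref{main} commutes with the $K_\lambda$, so
\[
{\cal C}\otimes_q(Q_j\bt\B)\cong{\cal C}\otimes_q(Q_j\otimes_q\B).
\]
The exchange relations are invertible, so in both algebras denominators can be
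collected on either side. They are thus Ore localizations of
${\cal C}\otimes_q(\A_j\bt\B)$ and ${\cal C}\otimes_q\A_j\otimes_q\B$. Now let $j=1,\dots,M-1$.
\end{proof}

\section{A chain which cannot be unbraided}\label{counter}

One might hope that Theorem \ref{main} holds for every finitely generated algebra
which has a field of fractions. This is false.

\begin{prop}\label{no}
For $\g=sl(2)$ there are integrable module algebras $\A$, $\A'$ which are Ore domains
and on whose fields of fractions $E$ is not inner, such that
\begin{itemize}
\item[\rm(1)] the field of fractions of $\A$ is generated by countably many weight vectors
commuting up to powers of $q^{1/2}$;
\item[\rm(2)] $\A'$ is a finitely generated algebra.
\end{itemize}
\end{prop}

\begin{proof}
The quantum plane has generators $x$ and $y=F\tr x$, of weights $\pm\varpi$, with
$E\tr y=x$ and $xy=q\,yx$. For an interval $J\subset\Z$, let $\B_J$ be the braided chain of
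planes $(x_n,y_n)$, $n\in J$. If $a$ belongs to the factors preceding the $n$-th, then
\[
y_na=(K_{-\varpi}\tr a)y_n,\qquad
x_na=(K_\varpi\tr a)x_n+(q-q^{-1})(K_{-\varpi}E\tr a)y_n .
\]
So finite chains are iterated Ore extensions, and every $\B_J$ is an Ore domain. Let
$D_J$ be its field of fractions. By these relations, the element
\[
\epsilon_n=(q-q^{-1})^{-1}\,y_n^{-1}x_n
\]
satisfies (\ref{inner}) for all such $a$. One checks directly that it does so for
$a=x_n,y_n$ too. Hence $\epsilon_n$ is the unique solution of weight $2\varpi$ in $D_{[m,n]}$.

Let $J$ be unbounded above, and suppose that $E$ is inner on $D_J$. The solution $e$ of
weight $2\varpi$ lies in some $D_{[m,n]}$. Uniqueness in $D_{[m,n]}$ and in $D_{[m,n+1]}$
gives $\epsilon_n=e=\epsilon_{n+1}$. Then $x_{n+1}\in y_{n+1}D_{[m,n]}$, which is impossible
by comparing degrees in $x_{n+1}$.

For (1) take $\A=\B_{[1,\infty)}$. Apply Theorem \ref{crit} and (\ref{chi1}) to
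$D_{[1,n-1]}$ and the $n$-th plane. We find
\[
\chi(y_n)=y_n,\qquad\chi(x_n)=x_n-x_{n-1}y_{n-1}^{-1}\,y_n\qquad(n\ge2).
\]
Together with $x_1,y_1$, these are the required generators.

For (2) let $\A'=\B_\Z[t^{\pm1}]$, where $t$ is invariant and conjugation by $t$ is the
shift $n\mapsto n+1$. This is an integrable module algebra and an Ore domain, and it is
generated by $x_0,y_0,t^{\pm1}$. Its field of fractions embeds in the skew Laurent series
field $D_\Z((t))$. If $e$ in this field satisfied (\ref{inner}) for all $a\in D_\Z$, so would
its coefficient of $t^0$. This has just been excluded.
\end{proof}

By Theorem \ref{crit}, neither field of fractions can be decoupled, even up to
automorphisms, from any integrable algebra with a nontrivial action. Both $\A$ and $\A'$
have infinite Gelfand--Kirillov dimension. We do not know whether, at fixed $q$, the
conclusion of Theorem \ref{main} holds for every integrable domain of finite
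Gelfand--Kirillov dimension. Type (b) is the formal counterpart of that statement.

\appendix
\section{Appendix}

\subsection{Serre elements and root vectors}\label{appq}

We follow the conventions of \cite{Jan}. The formula
$\Delta s=s\otimes1+K_\gamma\otimes s$ for the Serre elements is proved in Chapter 4 there.
A reduced expression of the longest element of the Weyl group orders the positive roots
as $\beta_1,\dots,\beta_N$. It also defines root vectors $E_{\beta_k}$, whose ordered
monomials form a basis of $U^+$. We use two facts about them.
\begin{itemize}
\item[(R1)] For $j<k$, the product $E_{\beta_j}E_{\beta_k}$ is a scalar multiple of
$E_{\beta_k}E_{\beta_j}$ plus a polynomial without constant term in the $E_{\beta_l}$ with
$j<l<k$ \cite{LS}.
\item[(R2)] $\Delta E_{\beta_k}-E_{\beta_k}\otimes1-K_{\beta_k}\otimes E_{\beta_k}$ is a sum of terms
$uK_\lambda\otimes u'$, where $u$ is a nonconstant monomial in $E_{\beta_1},\dots,E_{\beta_{k-1}}$.
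\end{itemize}
For (R2), recall that $E_{\beta_1},\dots,E_{\beta_k}$ and the $K_\lambda$ generate a right coideal
subalgebra \cite{HS}. The first tensor factors of the terms in question have weights
strictly between $0$ and $\beta_k$, so they cannot involve $E_{\beta_k}$.

\subsection{Rings of fractions}\label{appfrac}

A $\sigma$-derivation extends uniquely to the localization at a $\sigma$-stable Ore set of
regular elements, with $\delta(s^{-1})=-\sigma(s)^{-1}\delta(s)s^{-1}$ \cite{Goo}. In type (a)
this extends the $K_\lambda$ and $E_i$ to $Q$. The defining relations of $H^+$ persist by
uniqueness. In particular, a Serre element acts as a skew derivation vanishing on $\A_1$,
hence as zero.

In type (b) the action is $\C[[h]]$-linear, and $K_\lambda=e^{h\xi_\lambda}$ for commuting
derivations $\xi_\lambda$ with $[\xi_\lambda,E_i]=(\lambda,\alpha_i)E_i$. Let
$\Sigma\subset\OO\setminus0$ be a multiplicative set. Its preimage in $\A_1/h^n\A_1$ consists of
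regular elements. It is an Ore set, because commutation with any element is a nilpotent
operator. It is stable under $K_\lambda$, because $K_\lambda\equiv1$ modulo $h$. The inverse
limit $\A_\Sigma$ of these localizations is a topologically free algebra with
$\A_\Sigma/h\A_\Sigma=\Sigma^{-1}\OO$, and the action extends to it as above. We write $\A_f$
when $\Sigma$ consists of the powers of $f$. For $\Sigma=\OO\setminus0$, the ring
$Q=\A_\Sigma[h^{-1}]$ is a division algebra over $\C((h))$ which contains every $\A_f$. This
is the completed field of fractions used in (b).

\end{document}
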